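\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Exact Lifting of $\frac14$-BPS States on K3\\ and in the D1-D5 CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of $\frac14$-BPS states of an $\cN=(4,4)$ theory can drop under a marginal deformation. The drop is usually computed at second order in conformal perturbation theory. We show that the second order count is exact, at every point of the moduli space, in every direction and at every level. The reason is that the supercharges obey a twistor equation on the moduli space. This establishes a conjecture of Chang, Lin and Zhang on the D1-D5 CFT. For K3 we also obtain the lifting of the $h=1$ states in closed form at an arbitrary point, and find that a generic modulus always leaves exactly 90 of them. We discuss what this implies for symmetry surfing.
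\end{abstract}

\tableofcontents

\section{Introduction and summary}

\subsection{BPS states on K3 and its symmetric orbifolds}

The $\sigma$-model on K3 has small $\cN=(4,4)$ supersymmetry and 80 moduli. The massive multiplicities $90,462,\ldots$ in its elliptic genus are dimensions of representations of the Mathieu group $\mathbb M_{24}$ \cite{EOT,Gannon}. These numbers are indices. At the points where the theory can be solved there are more $\frac14$-BPS states than the index requires. Attempts to build the moonshine module from such a point, like symmetry surfing \cite{TW1,GKP}, therefore need to know which states survive a deformation.

Keller and Zadeh \cite{KZ} answered this for states of weight $h=1$ at a generic orbifold $\mathbb T^4/\Z_2$. They showed that blowing up the fixed points lifts 12 of the 102 states at second order, which leaves 90. The excess states at higher weight were analyzed in \cite{TW2}. At infinite volume, the results of \cite{Song,Wendland} on the chiral de Rham complex indicate that no excess states remain.

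The computation of \cite{KZ} is conclusive because it reaches the index, so that nothing is left to lift. When a second order computation stops short of the index, further states could be lifted at fourth or higher order. This is the situation in the D1-D5 CFT, where second order lifting has been studied extensively \cite{GN,GM,BKZ}. Ref.~\cite{BGR} recently found multiplets which are allowed to recombine, but do not do so at second order. Chang, Lin and Zhang conjectured that higher orders never change the BPS spectrum \cite[Conjecture 1]{CLZ}, and the resolved elliptic genus of \cite{HS} is fully protected only if this is true. The statement is not a general property of supersymmetric theories: its analogue for the $\frac1{16}$-BPS states of four-dimensional $\cN=4$ Yang-Mills theory fails \cite{CL,BK}.

\subsection{Summary of results}

Let $\M$ be a connected moduli space of unitary $\cN=(4,4)$ theories, with the singular theories removed. It is locally $SO(4,n)/SO(4)\times SO(n)$, and hence quaternionic K\"ahler. Fix a left-moving weight $h$. Let $d_h(p)$ be the number of states of that weight at $p\in\M$ which are BPS for the right-movers. For a modulus $b\in T_p\M$, let $\gamma(b)$ be the second order lifting matrix on these states. We find the following.

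\medskip\noindent\textbf{Result 1.} \emph{For every $p$, $b$ and $h$, along the geodesic $\exp_p(\lambda b)$ we have}
\be\label{main}
d_h\big(\exp_p(\lambda b)\big)=\dim\ker\gamma(b)\ ,
\ee
\emph{except at a discrete set of values of $\lambda$, where the left hand side is larger. The same holds separately for each value of the R-charges.}

\medskip\noindent\textbf{Result 2.} \emph{The loci on which $d_h$ is constant are totally geodesic quaternionic submanifolds of $\M$. The function $d_h$ takes its minimum $d_h^{\min}$ on a dense open set. At every point $p$, however special,}
\be\label{generic}
\dim\ker\gamma(b)=d_h^{\min}
\ee
\emph{for all $b$ outside a finite union of proper quaternionic subspaces of $T_p\M$.}

\medskip
One second order computation at one point thus determines the generic BPS spectrum of the whole moduli space. For the D1-D5 CFT this proves the conjecture of \cite{CLZ}. Result 2 also confirms, for these theories, the local form of the proposal of \cite{KT} that BPS jumping loci are special cycles.

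For K3 we can be explicit at $h=1$. The moduli form the space $\R^4\otimes\R^{20}$, where $\R^{20}$ labels the $\frac12$-BPS multiplets $\sigma$. Excess states at $h=1$ are present exactly when there are holomorphic currents $W$ of weight one besides the R-currents.

\medskip\noindent\textbf{Result 3.} \emph{In any K3 theory, let $W$ be a hermitian primary current of weight one and unit norm. For unit vectors $u\in\R^4$, $\sigma\in\R^{20}$, and an orthonormal basis $b_i$ of the moduli,}
\be\label{K3main}
\langle W|\gamma(u\otimes\sigma)|W\rangle=\frac{\pi^2}{4}\Big(1-2\|W_0\sigma\|^2\Big)\ ,\qquad
\sum_{i=1}^{80}\langle W|\gamma(b_i)|W\rangle=16\pi^2\ .
\ee
\emph{There are exactly 90 $\frac14$-BPS primaries with $h=1$ away from a locus of codimension at least 16. At every point, a generic modulus lifts all the excess ones at second order.}

\medskip
The lifting found in \cite{KZ} is the case $W_0\sigma=0$.\footnote{We perturb by $\lambda\int d^2z\,\cO$ with $d^2z=d\,{\rm Re}z\;d\,{\rm Im}z$ and $\cO$ of unit norm, and $\lambda^2\gamma$ is the shift of $\bar h$. The value $\pi^2\lambda^2/2$ of \cite{KZ} is then the shift of $h+\bar h$. Appendix \ref{app:torus} checks our normalization on an exactly solvable example.} We also show that, with $\lambda$ the geodesic distance, the first correction to the second order weights is always $O(\lambda^4)$.

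Our method is to use all $\cN=2$ subalgebras of the right-moving algebra at once. Each supercharge is independent of half of the moduli. This mechanism was used in \cite{dB} to show that the chiral ring is covariantly constant. We apply it to the supercharges themselves, acting on the states that are close to being BPS, and obtain a twistor equation. The minors of the supercharge then obey twistor equations of higher degree, whose nonzero solutions cannot vanish to high order. The outcome parallels the theorem of Green and Lazarsfeld that cohomology jump loci of line bundles are linear and are governed by first order data \cite{GL}. Quaternionic structures were brought into that subject by Simpson \cite{Simpson}.

We work within the usual framework of conformal manifolds, whose assumptions are listed in section \ref{ss:light}. In particular, we do not construct the families of CFTs. For K3 at $h>1$, Results 1 and 2 need nothing further. The stronger statement that the generic count equals the index there uses input from \cite{Song,Wendland}, as explained in section \ref{ss:K3gen}.

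Section \ref{s:spectrum} fixes the notation, and section \ref{s:pert} derives the twistor equation. Section \ref{s:all} proves Results 1 and 2, and section \ref{s:K3} proves Result 3. Section \ref{s:appl} applies them to symmetric orbifolds and to symmetry surfing. Appendix \ref{app:twistor} contains a lemma on twistor equations, and appendix \ref{app:torus} a check on the torus.

\section{Spectrum and moduli of $\cN=(4,4)$ theories}\label{s:spectrum}

\subsection{The small $\cN=4$ algebra}

Let $G^A$, $A=1,2$, be the two left-moving supercurrents with R-charge $J^3_0=\frac12$, and let $\bar G_{A,-r}=(G^A_r)^\dagger$. We normalize them by
\be\label{alg}
\{G^A_r,\bar G_{B,s}\}=\delta^A_B\Big(L_{r+s}+(r-s)J^3_{r+s}+\frac c6\big(r^2-\tfrac14\big)\delta_{r+s,0}\Big)\ .
\ee
The anticommutator $\{G^A_r,G^B_s\}$ is proportional to $\epsilon^{AB}$, and $[J^3_m,J^3_{-m}]=mc/12$. Right-movers carry a tilde.

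The $\tilde G^A$ span a two-dimensional space $\cS$, with an antisymmetric form $\epsilon$. We write $\tilde G(\zeta)$ for the supercurrent labelled by $\zeta\in\cS$. Its OPE with itself is regular.

We spectrally flow the right-movers to the Ramond sector and define
\be
Q(\zeta)=\tilde G_0(\zeta)\ ,\qquad H=\tilde L_0-\frac c{24}\ .
\ee
Then
\be\label{susy}
Q(\zeta)^2=0\ ,\qquad \{Q(\zeta),Q(\zeta)^\dagger\}=|\zeta|^2H\ .
\ee
The BPS states are the kernel of $H$. The operator $L_0-H$ measures the spin, so its eigenvalues are quantized and do not change under deformations. We fix one eigenvalue $h$, and write $d$ for $d_h$.

\subsection{The moduli}

The moduli descend from the multiplets with $h=\bar h=\frac12$ that are short on both sides. These form a real vector space $\cV$ of dimension $n$. Acting with a left-moving $G_{-1/2}$ on the antichiral components gives fields $\phi_e$ of weight $(1,\frac12)$. They are labelled by $e\in\cA=\cS_L\otimes\cV$, where $\cS_L$ is the left-moving analogue of $\cS$, and they are still primary for the right-movers. The complexified moduli are
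\be
\cO_{e\otimes\zeta}=\tilde G_{-1/2}(\zeta)\,\phi_e\ ,\qquad T_\C\M=\cA\otimes\cS\ .
\ee
The modes of $\tilde G(\zeta)$ anticommute, and the positive ones annihilate $\phi_e$. Hence $\tilde G_r(\zeta)\cO_{e\otimes\zeta}=0$ for all $r\geq-\frac12$, that is
\be\label{regular}
\tilde G(\zeta)(\bar z)\;\cO_{e\otimes\zeta}(w,\bar w)\sim 0\ .
\ee

Let us collect the geometry that we need. The space $\cA$ has a symplectic form $\omega$ and an antilinear map $j$ with $j^2=-1$. Choose an orthonormal basis $\zeta_1,\zeta_2$ of $\cS$ with $\epsilon(\zeta_1,\zeta_2)=1$. The real tangent vectors are
\be\label{real}
x(e)=e\otimes\zeta_1+je\otimes\zeta_2\ ,\qquad e\in\cA\ .
\ee
A subspace $x(U)$ is \emph{quaternionic} if $U$ is a complex subspace with $jU=U$. Its complexification is then $U\otimes\cS$.

The curvature of a quaternionic K\"ahler manifold has the following form \cite{Salamon}. The operator $R(e\otimes\zeta,f\otimes\eta)$ acts on $\xi\in\cS$ and $g\in\cA$ as
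\be\label{curv}
\begin{aligned}
\xi&\mapsto s\,\omega(e,f)\big(\epsilon(\zeta,\xi)\,\eta+\epsilon(\eta,\xi)\,\zeta\big)\ ,\\
g&\mapsto\epsilon(\zeta,\eta)\big(s\,\omega(e,g)f+s\,\omega(f,g)\,e+\Omega(e,f,g)\big)\ .
\end{aligned}
\ee
Here $s$ is a constant and $\Omega$ is a totally symmetric trilinear map with values in $\cA$.

\subsection{The light states}\label{ss:light}

Fix $p\in\M$, and choose $\delta>0$ below the smallest nonzero eigenvalue of $H$ at $p$ in the sector $h$. We call a state of this sector in a nearby theory \emph{light} if it has $H<\delta$. The light states are those that become BPS at $p$, whether or not they have been lifted.

We make the following standard assumptions.
\begin{enumerate}
\item[(i)] The theories are unitary, and their spectra are discrete with finite multiplicities. The light states form a smooth vector bundle $E$ near $p$, on which the generators act smoothly.
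\item[(ii)] At every point, the covariant derivative of a correlator along $v$ is given by inserting $\int d^2w\,\cO_v$ and subtracting short distance singularities \cite{RSZ}.
\item[(iii)] $\M$ is locally $SO(4,n)/SO(4)\times SO(n)$. The R-currents are parallel, the connection preserves $\cS$, $\cS_L$ and $\cV$, and the product connection on $T\M$ is the Levi-Civita connection \cite{Seiberg,dB}.
\end{enumerate}
At orbifold points of $\M$ we pass to a local cover.

From now on $Q$ and $H$ denote the restrictions to $E$. They are finite matrices, and $Q$ is a section of $\cS^*\otimes{\rm End}\,E$ that vanishes at $p$. By (\ref{susy}), $\ker H$ is isomorphic to the cohomology of $Q(\zeta)$ for any $\zeta\neq0$. Therefore
\be\label{hodge}
d=\dim E-2\rk Q(\zeta)\ .
\ee

\section{Perturbation theory and the twistor equation}\label{s:pert}

Let us compute the first derivative of $Q$ at an arbitrary point near $p$. We work on the cylinder $w=t+i\theta$. Let $P$ be the projector onto $E$, and let $V(t)=\int d\theta\,\cO_v(t,\theta)$. Let $X$ be the integral of a local operator over the circle $t=0$. Both $V$ and $X$ preserve $h$.

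By (ii), a matrix element of $X$ varies by the insertion of $\int dt\,V(t)$. Insert $1=P+(1-P)$ between $V$ and $X$. The terms with $P$ describe the change in the time evolution of the external light states, and are amputated. What remains is the usual formula of first order perturbation theory,
\be\label{RS}
\begin{aligned}
\nabla_v(PXP)=P(\nabla_vX)P&+\int_0^\infty dt\;PV(t)(1-P)XP\\
&+\int_{-\infty}^0dt\;PX(1-P)V(t)P\ .
\end{aligned}
\ee
On the left, $\nabla$ is the Berry connection of $E$. The integrals converge at large $|t|$ because of the gap above the light states. A subtraction is understood where $\cO_v$ meets the operator in $X$. The formula is linear in $v$, so we may take $v$ complex.

Now take $X=\tilde G_0(\zeta)$ and $v=e\otimes\zeta$, with the same $\zeta$. By (\ref{regular}) there is no short distance singularity. No subtraction is needed, and we may do the angular integrals first. Since $\tilde G_0(\zeta)$ commutes with $P$, both integrands in (\ref{RS}) vanish. By (iii), the remaining term is $Q(\nabla_v\zeta)$. We conclude that
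\be\label{twistor}
\big(\nabla_{e\otimes\zeta}Q\big)(\zeta)=0\qquad\text{for all }e\in\cA,\ \zeta\in\cS\ .
\ee
This is the twistor equation. We used only first order perturbation theory, but we used it at every point, so (\ref{twistor}) holds in a whole neighborhood of $p$.

The expression $(\nabla_{e\otimes\eta}Q)(\zeta)$ is bilinear in $\eta$ and $\zeta$, and vanishes for $\eta=\zeta$. Thus
\be\label{Sigma}
\big(\nabla_{e\otimes\eta}Q\big)(\zeta)=\epsilon(\eta,\zeta)\,\Sigma_e\ ,
\ee
where $\Sigma_e\in{\rm End}\,E$ is complex linear in $e$. This is the first order supercharge of Gava and Narain \cite{GN}. We will not need its explicit form.

Let us relate this to the lifting matrix. Take $b=x(e)$, and use parallel frames along $\exp_p(\lambda b)$. Appendix \ref{app:twistor} shows that $\nabla^2Q$ vanishes wherever $Q$ does. Hence
\be\label{Q1}
Q(\zeta)=\lambda\,Q_1(\zeta)+O(\lambda^3)\ ,\qquad
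Q_1(\zeta)=\epsilon(\zeta_1,\zeta)\,\Sigma_e+\epsilon(\zeta_2,\zeta)\,\Sigma_{je}\ .
\ee
From (\ref{susy}) we get $Q_1(\zeta)^2=0$ and
\be
H=\lambda^2\gamma(b)+O(\lambda^4)\ ,\qquad |\zeta|^2\gamma(b)=\{Q_1(\zeta),Q_1(\zeta)^\dagger\}\ .
\ee
As $H$ and its first derivative vanish at $p$, the matrix $\gamma(b)$ does not depend on the choice of coordinates or frames. It is the lifting matrix computed in any scheme. As in (\ref{hodge}), for every $\zeta\neq0$,
\be\label{hodge1}
\dim\ker\gamma(b)=\dim E-2\rk Q_1(\zeta)\ .
\ee
Comparing $\zeta=\zeta_2$ with a general $\zeta$ gives
\be\label{Hinv}
\rk\Sigma_{\alpha e+\beta je}=\rk\Sigma_e\qquad\text{for all }(\alpha,\beta)\in\C^2\setminus\{0\}\ .
\ee

\section{Lifting to all orders}\label{s:all}

\subsection{Overview}

Let $b=x(e)$, and let $r=\rk\Sigma_e$ at $p$. By (\ref{hodge}) and (\ref{hodge1}), the local form of Result 1 says that $\rk Q=r$ for small $\lambda\neq0$. One inequality is immediate: a nonzero $r\times r$ minor of $Q_1$ stays nonzero for $Q/\lambda$. The task is to show that higher orders cannot raise the rank.

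To this end consider the cone
\be
C_r=\{f\in\cA_p:\ \rk\Sigma_f\leq r\}\ .
\ee
It is cut out by homogeneous polynomials, so it has finitely many irreducible components, each of which is a cone. Let $U$ be a component that contains $e$. We proceed in three steps.

In section \ref{ss:linear} we show that $U$ is a linear subspace with $jU=U$. In section \ref{ss:berry} we show that $x(U)$ is tangent to a totally geodesic submanifold $\cL$. In section \ref{ss:minors} we show that all minors of $Q$ of size $r+1$ vanish on $\cL$. Since the geodesic lies in $\cL$, this gives the claim.

\subsection{Directions of bounded rank}\label{ss:linear}

Let $\Phi$ be a polynomial that vanishes on $C_r$, and consider $\Phi(f+jf')$ for $f,f'\in U$. This function is holomorphic in $f$ and antiholomorphic in $f'$. By (\ref{Hinv}) it vanishes for $f=f'$. A function $g(z,\bar z')$ that vanishes for $z=z'$ has vanishing Taylor coefficients. The smooth part of $U$ is connected and dense, so $\Phi(f+jf')=0$ for all $f,f'\in U$.

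Thus $U+jU\subset C_r$. The Zariski closure of $U+jU$ is irreducible and contains $U$, so it equals $U$. It follows that $jU\subset U$. Applying $j$ again gives $jU=U$, and therefore $U+U\subset U$. A cone that is closed under addition is a linear subspace.

We have shown that $x(C_r)$ is a finite union of quaternionic subspaces. This is an elementary case of the rigidity of quaternionic subvarieties \cite{Gray,Verbitsky}.

\subsection{The Berry curvature}\label{ss:berry}

Next we work out an integrability condition for (\ref{Sigma}). Fix any $f\in\cA_p$. We write $\nabla_A$ for a covariant derivative whose index is contracted with $f\otimes\zeta_A$, and set $Q_A=Q(\zeta_A)$ and $\epsilon_{AB}=\epsilon(\zeta_A,\zeta_B)$. All contractions are made at $p$, after differentiating.

Let $F(f)$ be the curvature of $E$ on the pair $(f\otimes\zeta_1,f\otimes\zeta_2)$. Since $\omega(f,f)=0$, eq.~(\ref{curv}) shows that on this pair the curvature of $\cS$ vanishes, while that of $\cA$ maps $f$ to $\Omega(f,f,f)$.

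Differentiating (\ref{Sigma}) twice gives
\be
\nabla_C\nabla_A\nabla_BQ_D=\epsilon_{BD}\,Y_{CA}\ ,\qquad Y_{CA}:=(\nabla_C\nabla_A\Sigma)_f\ .
\ee
Let us first commute the two inner derivatives. The term with a derivative of the curvature multiplies $Q(p)=0$ and drops out. We get
\be
\epsilon_{BD}Y_{CA}-\epsilon_{AD}Y_{CB}=\epsilon_{AB}\,[F(f),\nabla_CQ_D]=\epsilon_{AB}\,\epsilon_{CD}\,[F(f),\Sigma_f]\ .
\ee
For $A=1$, $B=2$ the left hand side is $-Y_{CD}$. Hence $Y_{CD}=-\epsilon_{CD}[F(f),\Sigma_f]$.

Now commute the two outer derivatives. The curvature also acts on the $\cA$ index of $\Sigma$, so that
\be
Y_{12}-Y_{21}=[F(f),\Sigma_f]-\Sigma_{\Omega(f,f,f)}\ .
\ee
Comparing the two expressions we find
\be\label{key}
\Sigma_{\Omega(f,f,f)}=3\,[F(f),\Sigma_f]\ .
\ee

Consider the flow $\dot f=\Omega(f,f,f)$ on $\cA_p$. Along it, (\ref{key}) is the Lax equation $\frac{d}{dt}\Sigma_f=[3F(f),\Sigma_f]$. So $\Sigma_f$ changes by conjugation, and the flow preserves $C_r$.

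A flow line that starts at a point of $U$ lying on no other component stays in $U$ for a short time. Such points are dense in $U$, so $\Omega(f,f,f)\in U$ for all $f\in U$. Since $\Omega$ is symmetric, polarization gives $\Omega(U,U,U)\subset U$. By (\ref{curv}), the subspace $x(U)$ is then closed under the curvature tensor.

In a locally symmetric space, a subspace with this property exponentiates to a totally geodesic submanifold \cite[Ch.~IV, Theorem 7.2]{Helgason}. We denote it by
\be
\cL=\exp_p\big(x(U)\big)\ ,
\ee
restricted to a ball around $p$ on which $E$ is defined. Its tangent spaces are parallel transports of $x(U)$. Hence $T_\C\cL=\mathcal U\otimes\cS$ for a parallel subbundle $\mathcal U\subset\cA|_\cL$.

\subsection{Minors of the supercharge}\label{ss:minors}

The minors of $Q(\zeta)$ of size $k$ are the matrix elements of
\be
M_k(\zeta)=\textstyle\bigwedge^k Q(\zeta)\in{\rm End}\big(\bigwedge^kE\big)\ .
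\ee
This is a homogeneous polynomial of degree $k$ in $\zeta$. By (\ref{twistor}) and the Leibniz rule,
\be\label{twk}
\big(\nabla_{f\otimes\zeta}M_k\big)(\zeta)=0\ .
\ee
The restriction of $M_k$ to $\cL$ obeys the same equation with $f\in\mathcal U$. In appendix \ref{app:twistor} we prove the following.

\medskip\noindent\textbf{Lemma.} \emph{On a connected manifold, a solution of (\ref{twk}) of degree $k$ in $\zeta$ that vanishes at one point together with its first $k$ derivatives is identically zero. This holds for any connection on the bundle in which it takes values.}

\medskip
Take $k=r+1$. At the point $\exp_p x(f)$ of $\cL$, eq.~(\ref{Q1}) gives
\be
M_{k}(\zeta)=\textstyle\bigwedge^{k}\Sigma_{f'}+O\big(|f|^{k+1}\big)\ ,\qquad
f'=\epsilon(\zeta_1,\zeta)f+\epsilon(\zeta_2,\zeta)jf\ .
\ee
Since $f'\in U\subset C_r$, the first term is zero. So $M_k$ and its first $k$ derivatives along $\cL$ vanish at $p$. By the lemma, $M_k=0$ on $\cL$, that is
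\be\label{rankbound}
\rk Q(\zeta)\leq r\qquad\text{on }\cL\ .
\ee
This proves (\ref{main}) for small $\lambda\neq0$.

The argument so far also makes sense for formal Taylor series at $p$. As a statement about all orders of perturbation theory, it therefore does not require the series to converge.

The refinement by charges is automatic. Decompose $E$ according to $J_0^3$ and $\tilde J_0^3$. Then $Q$ splits into blocks, and the number of BPS states of given charges is determined by the ranks of the blocks. For small $\lambda\ne0$ each block has at least its first order rank. The total rank equals its first order value, so the same is true block by block.

Finally let us extend the statement along the whole geodesic $c(\lambda)=\exp_p(\lambda b)$, for as long as it stays in $\M$. Let $\kappa(\lambda)$ be the dimension of the kernel of the lifting matrix at $c(\lambda)$ in the direction $\dot c(\lambda)$. The local result at $c(\lambda)$ says that $d(c(\mu))=\kappa(\lambda)$ for all $\mu\neq\lambda$ close to $\lambda$. Applying it also at such a $\mu$ gives $\kappa(\mu)=\kappa(\lambda)$. So $\kappa$ is locally constant, and hence equal to $\dim\ker\gamma(b)$. By definition $d\geq\kappa$, and we have just seen that the values of $\lambda$ with $d>\kappa$ do not accumulate. The same reasoning applies to each charge. This proves Result 1.

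\subsection{Jumping loci and the generic spectrum}

Near $p$, the locus $d=d(p)$ is the zero set of $Q$. By (\ref{rankbound}) with $r=0$, it contains the totally geodesic quaternionic submanifold $\cL_0=\exp_p x(C_0)$. The differential of $Q$ at $p$ has kernel $x(C_0)=T_p\cL_0$. By the implicit function theorem, suitable real components of $Q$ cut out a submanifold of the same dimension as $\cL_0$. This submanifold contains $\cL_0$, so the zero set of $Q$ equals $\cL_0$ near $p$. This is the first statement of Result 2.

Next let $r$ be the largest rank of any $\Sigma_f$ at $p$, and set
\be
m(p)=\dim E-2r=\min_b\,\dim\ker\gamma(b)\ .
\ee
Now $C_r=\cA_p$, so $\cL$ is a full ball around $p$. By (\ref{rankbound}), $d\geq m(p)$ on this ball. The section $M_r$ is not identically zero there, so by the lemma it cannot vanish on any open subset. Hence $d=m(p)$ on a dense open subset of the ball.

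Two overlapping balls must then give the same value of $m$. Since $\M$ is connected, $m(p)=d^{\min}$ for all $p$. The directions that violate (\ref{generic}) form the set $x(C_{r-1})$, which is a finite union of proper quaternionic subspaces by section \ref{ss:linear}. This completes the proof of Result 2.

\section{Lifting the $h=1$ states on K3}\label{s:K3}

\subsection{The lifting matrix}

Let us now specialize to K3, where $c=6$ and $n=20$. The unitary NS representations are the vacuum, the short representation with $h=\frac12$ and R-spin $\frac12$, and long representations with $h>0$ and R-spin zero \cite{ET}. A K3 theory has no holomorphic or antiholomorphic fields of weight $\frac12$.

Let $W$ be a hermitian holomorphic $\cN=4$ primary of weight one, with $[W_m,W_{-m}]=m$. It commutes with the R-currents and with all right-movers. Because $W$ is primary, $[\bar G_{A,r},W_m]$ is a mode of the field $\bar G_{A,-1/2}W$, and depends only on $r+m$.

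Under a hermitian modulus $\cO$, the current is broken according to $\bar\partial W=\pm\pi\lambda\,W_0\cO+O(\lambda^2)$. Using $\|\bar\partial W\|^2=2\langle W|\tilde L_0|W\rangle$, we get the familiar formula (see for instance \cite{GPZ})
\be\label{anselmi}
\langle W|\gamma(\cO)|W\rangle=\frac{\pi^2}{2}\,\|W_0\cO\|^2\ .
\ee
We will now see that for $c=6$ the right hand side is fixed by the charges of the $\frac12$-BPS states.

Let $\sigma$ be the component of a unit vector in $\cV$ that is chiral on both sides. Consider the state $W_{-1}\sigma$. It has $(L_0,J_0^3)=(\frac32,\frac12)$, is a chiral primary for the right-movers, and satisfies
\be\label{Wsigma}
\|W_{-1}\sigma\|^2=1\ ,\qquad J^3_1W_{-1}\sigma=0\ ,\qquad L_1W_{-1}\sigma=W_0\sigma\ .
\ee

Let us decompose it into left-moving representations. The vacuum representation cannot occur, since its primary would be an antiholomorphic field of weight $\frac12$. A long representation contains a state with these quantum numbers only if its primary has weight one, and the state is then a $G^A_{-1/2}$ descendant.

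In a short representation with chiral primary $\sigma'$, the states with these quantum numbers are spanned by $L_{-1}\sigma'$ and $J^3_{-1}\sigma'$. Indeed, two supercurrent modes give $G^A_{-1/2}\bar G_{B,-1/2}\sigma'=\delta^A_BL_{-1}\sigma'$, and the null relation $J^+_{-1}\sigma'=0$ gives $J^+_{-1}J_0^-\sigma'=2J^3_{-1}\sigma'$. Only the combination $(L_{-1}-J^3_{-1})\sigma'$ is annihilated by $J_1^3$. It obeys
\be
L_1(L_{-1}-J^3_{-1})\sigma'=\tfrac12\sigma'\ ,\qquad
\|(L_{-1}-J^3_{-1})\sigma'\|^2=\tfrac12\|\sigma'\|^2\ .
\ee
Together with (\ref{Wsigma}) this gives
\be\label{decomp}
W_{-1}\sigma=2(L_{-1}-J^3_{-1})W_0\sigma+\sum_AG^A_{-1/2}\varphi_A\ ,
\ee
where the $\varphi_A$ are long primaries of weight one. Taking the norm with the help of (\ref{alg}),
\be\label{norm}
1=2\|W_0\sigma\|^2+\sum_A\|\varphi_A\|^2\ .
\ee

To identify $\varphi_A$, act on (\ref{decomp}) with $\bar G_{A,1/2}$. On the left we obtain
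\be
[\bar G_{A,1/2},W_{-1}]\,\sigma=[\bar G_{A,-1/2},W_0]\,\sigma\ .
\ee
On the right we use $\bar G_{A,1/2}(L_{-1}-J^3_{-1})\sigma'=\frac12\bar G_{A,-1/2}\sigma'$, and obtain $\bar G_{A,-1/2}W_0\sigma+\varphi_A$. Therefore
\be
\varphi_A=-W_0\,\bar G_{A,-1/2}\,\sigma\ .
\ee

The hermitian modulus $u\otimes\sigma$ has the form
\be
\cO=\frac1{\sqrt2}\sum_{A,B}u^{AB}\,\bar G_{A,-1/2}\,\tilde{\bar G}_{B,-1/2}\,\sigma\ ,
\ee
where the unit vector $u\in\R^4$ is written as a unitary $2\times2$ matrix. The right-moving descendants are orthonormal, so $\|W_0\cO\|^2=\frac12\sum_A\|\varphi_A\|^2$. Inserting this and (\ref{norm}) into (\ref{anselmi}) gives the first formula in (\ref{K3main}).

\subsection{A sum rule}

To sum over the moduli we use modular invariance. The trace
\be
Z(\tau,w)=\Tr_{RR}\Big((-1)^Fe^{2\pi iwW_0}q^{L_0-\frac14}\bar q^{\tilde L_0-\frac14}\Big)
\ee
is holomorphic, because $W_0$ commutes with the right-moving supercharges. It has no negative powers of $q$, and $Z(\tau,0)=24$. The standard transformation law of a flavored partition function \cite{BDFK} reads
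\be
Z\Big(\frac{a\tau+b}{c\tau+d},\frac{w}{c\tau+d}\Big)=e^{\pi icw^2/(c\tau+d)}\,Z(\tau,w)\ .
\ee
It follows that $e^{\pi^2E_2(\tau)w^2/6}Z$ is invariant, where $E_2=1-24q-\ldots$ is the Eisenstein series. Its $w^2$ coefficient is a holomorphic modular form of weight two, and so vanishes. This gives
\be
\Tr_{RR}\Big((-1)^FW_0^2\,q^{L_0-\frac14}\bar q^{\tilde L_0-\frac14}\Big)=2E_2(\tau)\ .
\ee

The constant term comes from the 24 RR ground states, which all have $(-1)^F=1$. Four of them flow to the vacuum and are neutral. The others flow to an orthonormal basis $\sigma_i$ of $\cV$. Hence
\be\label{sumrule}
\sum_{i=1}^{20}\|W_0\sigma_i\|^2=2\ .
\ee
Each $\sigma_i$ gives four moduli, so the sum in (\ref{K3main}) is $4\cdot\frac{\pi^2}4(20-4)=16\pi^2$.

Let us compare this with the orbifold $\mathbb T^4/\Z_2$, where $W$ is one of the three flavor currents built from the fermions. The 16 twisted $\sigma$ are neutral, so their moduli shift $h+\bar h$ by $\pi^2\lambda^2/2$, as found in \cite{KZ}. The four untwisted $\sigma$ have $W_0^2=\frac12$, so their moduli do not lift $W$, as must be the case. These charges also satisfy (\ref{sumrule}).

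\subsection{The generic spectrum}\label{ss:K3gen}

Let $\nu_h$ be the number of holomorphic $\cN=4$ primaries of integer weight $h\geq1$. Each gives a doublet of right-moving Ramond ground states. Let $A_h=90,462,\ldots$ be the coefficients of the elliptic genus. The index then forces $A_h+2\nu_h$ singlets, for a total of $A_h+4\nu_h$ BPS primaries. Including descendants,
\be\label{count}
d_h=d_h^{\,0}+4\sum_{h'=1}^hc_{h-h'}\,\nu_{h'}\ ,
\ee
where $d_h^{\,0}$ and the positive integers $c_{h-h'}$ are the same for all K3 theories.

Suppose $\nu_1>0$ at some point, and pick a current $W$ there. The Sugawara bound $L_0\geq\frac12W_0^2$ gives $\|W_0\cO\|^2\leq2$ for any unit modulus. By (\ref{anselmi}), the quadratic form $b\mapsto\langle W|\gamma(b)|W\rangle$ has eigenvalues between $0$ and $\pi^2$. Its trace is $16\pi^2$, so its rank is at least 16.

This form vanishes on the tangent space of the locus where $d_1$ is constant. That locus therefore has codimension at least 16, and the dense open set of Result 2 has $\nu_1=0$. Eq.~(\ref{generic}) now says that at every point a generic modulus lifts all $4\nu_1$ excess states at second order. This proves Result 3. Note that we did not use any solvable model.

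For higher weights, Result 2 and (\ref{count}) give the following. Suppose that a single K3 theory has $\nu_1=\dots=\nu_h=0$. Then at \emph{every} point, all moduli outside a finite union of proper quaternionic subspaces lift all excess states up to weight $h$ at second order.

Song showed that the global sections of the chiral de Rham complex of K3 are exactly the $\cN=4$ algebra \cite{Song}. If the cohomology of this complex describes the large volume limit of the half-twisted $\sigma$-model, the generic chiral algebra is the $\cN=4$ algebra \cite[Proposition 4.7]{Wendland}. Granting that identification, the hypothesis above holds for every $h$. We use the identification nowhere else.

\section{Symmetric orbifolds and symmetry surfing}\label{s:appl}

\subsection{The D1-D5 CFT}

The moduli space of the D1-D5 CFT is of the form (iii), with $n=21$ for K3 and $n=5$ for $\mathbb T^4$ \cite{dB}. In the second case we restrict to states without $U(1)$ charges and remove the free center of mass fields, which leaves the small $\cN=(4,4)$ algebra.

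Let $p$ be a symmetric orbifold and $b$ a twist-two modulus. Result 1 says that, at every level and for any number of copies $N$, the BPS spectrum along the deformation is given by the second order lifting matrix, except at isolated values of the coupling. This is the conjecture of \cite{CLZ}, and it is the exactness needed in \cite{HS}.

We can say more. Choose the seed theory so that $d_h$ is locally constant along the orbifold locus. Since $d_h$ is upper semicontinuous and integer valued, this holds for a dense open set of seeds. Then $\Sigma_e=0$ for all untwisted moduli. The four twisted moduli form a single quaternionic line, on which the rank of $\Sigma_e$ is constant for $e\neq0$ by (\ref{Hinv}). So every twisted modulus has the maximal rank, and Result 2 gives
\be
\dim\ker\gamma(b_{\rm twist})=d_h^{\min}\ .
\ee
The second order spectrum at the orbifold is therefore the generic spectrum on the entire moduli space, including the supergravity region. In this case the conclusion holds for any curve that starts in the direction $b_{\rm twist}$, and not just for the geodesic.

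These statements translate into statements about multiplets. The left-moving generators commute with $H$ at every point, and hence with $\gamma(b)$ at $p$. So $\ker\gamma(b)$ is a representation of the left-moving algebra, and its multiplicities can be read off from the counts for each weight and charge.

For example, ref.~\cite{BGR} finds that for ${\rm Sym}^N(\mathbb T^4)$ with $N\geq4$, ten primaries with $h=1$, left-moving R-spin 0 and right-moving R-spin 1 are unlifted at second order. The recombination rules would allow fewer. Our result shows that exactly ten such multiplets exist at a generic point, at finite coupling and finite $N$.

\subsection{Symmetry surfing}

Let us finally return to K3. Suppose that a finite group $\Gamma$ acts on the theory at $p$, commutes with the $\cN=(4,4)$ algebra, and fixes $b$. Then $\Gamma$ is a symmetry along the geodesic, and $Q$ is block diagonal with respect to its isotypic components. The blockwise argument of section \ref{ss:minors} applies. Away from isolated values of $\lambda$, the BPS states of each weight are thus isomorphic to $\ker\gamma(b)$ as representations of $\Gamma$.

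In symmetry surfing, $b$ is the blow-up mode that is symmetric in the 16 fixed points, and $\Gamma$ is the geometric symmetry group of a Kummer surface \cite{TW1,GKP}. Our argument makes no assumption on the torus, so it covers the special tori used there. At every level, the space $\ker\gamma(b)$ can be computed at the orbifold point, and it carries exactly the representation of $\Gamma$ found on the BPS states of the blown-up theory. How these actions extend to $\mathbb M_{24}$ is a separate question, which we have not addressed.

\appendix

\section{Twistor equations of higher degree}\label{app:twistor}

Here we prove the lemma of section \ref{ss:minors}. It states that the twistor equation is of finite type, a property shared by many overdetermined geometric equations \cite{BCEG}. Let $\cL$ be connected, with a parallel decomposition $T_\C\cL=\mathcal U\otimes\cS$. Let $M$ be a solution of (\ref{twk}) of degree $k$ in $\zeta$.

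We start with an algebraic fact. Let $T(x;\zeta)$ be a vector valued polynomial, homogeneous of degree $m$ in $x\in\mathcal U\otimes\cS$ and of degree $k$ in $\zeta$. Suppose that its $x$-derivative along $f\otimes\zeta$ vanishes for all $f$. We claim that $T=0$ if $m>k$.

Put $\zeta=\zeta_1+t\zeta_2$. By assumption, $T$ is unchanged when we subtract $f_1\otimes\zeta$ from $x$. Hence
\be\label{shift}
T(f_1\otimes\zeta_1+f_2\otimes\zeta_2;\zeta)=T\big((f_2-tf_1)\otimes\zeta_2;\zeta\big)\ .
\ee
For $f_2=0$ this reads
\be
T(f_1\otimes\zeta_1;\zeta)=(-t)^m\,T(f_1\otimes\zeta_2;\zeta)\ .
\ee
The left hand side is a polynomial in $t$ of degree at most $k<m$. So $T(f_1\otimes\zeta_2;\zeta)=0$ for all $f_1$ and $t$, and (\ref{shift}) gives $T=0$.

This already proves the lemma for formal power series. The lowest nonzero term in the Taylor expansion of $M$ satisfies the above condition, so it has degree at most $k$.

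For smooth solutions, consider the tensor $\nabla^{k+1}M$. It has two properties:
\begin{enumerate}
\item[(a)] By the Ricci identity, its failure to be symmetric in the derivative indices is a linear function of $M,\nabla M,\ldots,\nabla^{k-1}M$.
\item[(b)] Differentiating (\ref{twk}) $k$ times shows that it vanishes when the innermost derivative is contracted with $f\otimes\zeta$ and the result is evaluated on $\zeta$.
\end{enumerate}
By the algebraic fact with $m=k+1$, a symmetric tensor with property (b) is zero. So a tensor with property (b) is determined, linearly and smoothly, by its failure to be symmetric. Therefore
\be\label{closed}
\nabla^{k+1}M=\text{a linear function of }M,\nabla M,\ldots,\nabla^{k-1}M\ ,
\ee
with smooth coefficients.

Along any curve, $(M,\nabla M,\ldots,\nabla^kM)$ thus obeys a linear homogeneous first order differential equation. If it vanishes at one point, it vanishes on all of $\cL$. This proves the lemma.

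For $k=1$, eq.~(\ref{closed}) says that $\nabla^2Q$ is linear in $Q$. This was used in (\ref{Q1}).

\section{A check on the torus}\label{app:torus}

The $\sigma$-model on $\mathbb T^4$ can be solved everywhere on its moduli space. Its moduli are linear maps $b$ from the left-moving to the right-moving momenta. For a state with momenta $(p_L,0)$ at $\lambda=0$, the deformation acts as a boost,
\be
p_R(\lambda)=\frac{\sinh\big(\pi\lambda\sqrt{bb^T}\big)}{\sqrt{bb^T}}\;b\,p_L\ ,\qquad H=\tfrac12p_R^2\ ,
\ee
up to the sign of $\lambda$. The second order lifting vanishes if and only if $b\,p_L=0$, and then $p_R$ vanishes for all $\lambda$. This agrees with Result 1.

Take $p_L^2=2$ and $\cO=J\tilde J$, with $J$ the unit current along $p_L$. The state is a current $W$ with $\|W_0\cO\|^2=2$, and $\bar h=\sinh^2\pi\lambda$. This confirms the normalization of (\ref{anselmi}).

We can also test (\ref{key}). The complexified right-moving momenta lie in $\mathcal G\otimes\cS$, where $\mathcal G$ is the doublet that labels the right-moving fermions. An element $f\in\cA$ is a map from the left-moving momenta to $\mathcal G$. The operator $\Sigma_f$ is proportional to the fermion zero mode labelled by $fp_L$, so the Berry curvature acts on it through the curvature of $\mathcal G$.

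Up to an overall constant, the curvature of the Narain moduli space is
\be
R(X,Y)Z=(XY^T-YX^T)Z-Z(X^TY-Y^TX)\ .
\ee
Take $X=f\otimes\zeta_1$, $Y=f\otimes\zeta_2$ and $Z=f\otimes\xi$, and let $\rho=f^T\epsilon f$. The first term is the curvature of $\mathcal G$, and gives $-f\rho\otimes\xi$. The second gives $-2f\rho\otimes\xi$. So $\Omega(f,f,f)$ is three times the action of the curvature of $\mathcal G$ on $f$, as (\ref{key}) requires.

\end{document}
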